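\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{CorC}{Corollary C}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\norm}[2]{{\bf N}_{#1}(#2)}
\newcommand{\zent}[1]{{\bf Z}(#1)}
\newcommand{\fit}[1]{{\bf F}(#1)}
\newcommand{\V}[1]{{\rm V}(#1)}
\newcommand{\SL}[1]{{\rm SL}_2(#1)}
\newcommand{\PSL}[1]{{\rm PSL}_2(#1)}

\begin{document}

\title[Separating sets in degree graphs]{Separating sets in the character degree graph of groups with a composition factor ${\rm PSL}_2(q)$, $q$ odd}
\author{Claude}
\date{Autonomous unpublished manuscript}

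\begin{abstract}
Let $G$ be a finite group with a composition factor $S\cong\PSL q$, where $q>5$ is odd, and let $\Delta(G)$ be its character degree graph. Dolfi, Pacifici and Sanus determined when $\Delta(G)$ is connected and has a cut-vertex. We show that the structure they found is already forced, up to one further exception for $q=11$, by a single missing edge at a prime divisor of $|S|$. We then determine all the missing edges at these primes. This yields a classification of the separating sets of $\Delta(G)$, of any size, which omit a prime divisor of $|S|$. In particular, we classify the groups $G$ as above whose degree graph can be disconnected by deleting two vertices.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{character degree graph} $\Delta(G)$ of a finite group $G$ records which primes occur together in the degrees of the irreducible complex characters of $G$. Its vertex set $\V G$ is the set of primes dividing at least one such degree, and distinct primes $u$, $v$ are joined when some degree is a multiple of $uv$. A vertex is \emph{complete} if it is joined to all the others. A set of primes $X$ is \emph{separating} if the graph $\Delta(G)-X$, obtained by deleting the vertices in $X$, has at least two connected components.

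The non-solvable groups for which the empty set is separating were described by M.L.~Lewis and D.L.~White in \cite{LW}. Cut-vertices are studied in \cite{LM} for solvable groups, and the non-solvable groups whose graph has a cut-vertex are classified in the series \cite{I,II,III} by S.~Dolfi, E.~Pacifici, L.~Sanus and V.~Sotomayor. The Main Theorem of \cite{II} settles the case of a composition factor $\PSL q$ with $q>5$ odd. In another direction, \cite{DKP} and \cite{ACDPS} describe $G$ when the complement of $\Delta(G)$ contains a triangle or, more generally, a cycle of odd length. We are not aware of a classification concerning separating sets with more than one element.

Here we consider the class of groups of \cite{II}, and we assume only that \emph{one} edge is missing at a prime divisor of $|\PSL q|$. The following notation is fixed for the whole paper: $q=t^a>5$ is a power of the odd prime $t$,
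\[S=\PSL q,\qquad H=\SL q,\]
and $\pi_-$, $\pi_+$ are the sets of \emph{odd} prime divisors of $q-1$, $q+1$ respectively. We write $\pi(n)$ for the set of prime divisors of $n$, and $\pi(G)=\pi(|G|)$. The \emph{natural module} is $\F_q^2$, regarded as an $\F_t[H]$-module. We say that a group $K$ is \emph{of type} (a), (b), (c) or (d) in the following cases.
\begin{enumerate}[(a)]
\item $K\cong S$ or $K\cong H$.
\item $K\cong L\rtimes H$, where $L$ is the natural module.
\item $q=13$ and $K\cong L\rtimes H$, where $L$ is one of the two irreducible $\F_3[H]$-modules of dimension $6$.
\item $q=11$ and $K\cong L\rtimes S$ or $K\cong L\rtimes H$, where $L$ is one of the two irreducible $\F_3[S]$-modules of dimension $5$.
\end{enumerate}
If such a group $K$ is normal in $G$, and $N$ is the solvable radical of $K$, we set
\[C=\cent G{K/N},\qquad d=|G:KC|,\qquad \rho=\pi(d(q^2-1)),\qquad \omega=\V{G/K}.\]
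Thus $G/C$ is almost simple with socle $S$, and $\pi(G/C)=\{t\}\cup\rho$.

\begin{ThmA}
Let $G$ be a finite group having a composition factor isomorphic to $S$.
\begin{enumerate}[\upshape(1)]
\item If some prime in $\pi(S)$ is not a complete vertex of $\Delta(G)$, then $G$ has a normal subgroup $K$ of one of the types {\rm(a)--(d)}.
\item Let $K$ be any normal subgroup of $G$ of one of these types. Then $\V G=\{t\}\cup\rho\cup\omega$. Two distinct vertices $u$, $v$, at least one of which lies in $\{t\}\cup\rho$, are non-adjacent if and only if neither of them lies in $\omega$ and, up to interchanging them, one of the following holds.
\begin{enumerate}[\upshape(i)]
\item $K$ is of type {\rm(a)} or {\rm(b)}, $u=t$, and $t\nmid d$.
\item $K$ is of type {\rm(a)}, $u\in\pi_-$, $v\in\pi_+$, and $(uv,d)=1$.
\item $K$ is of type {\rm(c)}, $u=3$ and $v\in\{7,13\}$.
\item $K$ is of type {\rm(d)}, $u=3$ and $v=5$.
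\end{enumerate}
\end{enumerate}
\end{ThmA}

No assumption is made on the other composition factors of $G$, and $G/K$ may well be non-solvable. From Theorem~A we obtain the separating sets.

\begin{ThmB}
Let $G$ be a finite group having a composition factor isomorphic to $S$, and let $X$ be a set of primes with $\pi(S)\not\subseteq X$. Then $X$ is separating if and only if $G$ has a normal subgroup $K$ of one of the types {\rm(a)--(d)}, $\omega\subseteq X$, and one of the following holds.
\begin{enumerate}[\upshape(i)]
\item $K$ is of type {\rm(a)} or {\rm(b)}, $t\notin X$, $t\nmid d$, and $\rho\not\subseteq X$.
\item $K$ is of type {\rm(a)}, $\pi(2td)\subseteq X$, $\pi_-\not\subseteq X$ and $\pi_+\not\subseteq X$.
\item $K$ is of type {\rm(c)}, $2\in X$, $3\notin X$ and $\{7,13\}\not\subseteq X$.
\item $K$ is of type {\rm(d)} and $X\cap\pi(S)=\{2,11\}$.
\end{enumerate}
\end{ThmB}

The Main Theorem of \cite{II} follows from the case $|X|\leq 1$, and the hypothesis $\pi(S)\not\subseteq X$ cannot be removed (see Remark~\ref{final}). Since $|\pi(S)|\geq3$, this hypothesis is automatic for $|X|=2$. Recall that the \emph{connectivity degree} of a non-complete graph is the least size of a separating set.

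\begin{CorC}
Let $G$ be a finite group having a composition factor isomorphic to $S$. Then $\Delta(G)$ is a non-complete graph of connectivity degree $2$ if and only if the solvable residual $K$ of $G$ satisfies one of the following.
\begin{enumerate}[\upshape(i)]
\item $K$ is of type {\rm(a)} or {\rm(b)}, $|\omega|=2$, $\omega\neq\rho$, and $t\notin\omega\cup\pi(d)$.
\item $K$ is of type {\rm(a)}, $\pi_-$ and $\pi_+$ are non-empty, and $t\in\omega\cup\pi(d)\subseteq\{2,t\}$.
\item $K$ is of type {\rm(c)}, and $\omega-\{2\}=\{p\}$ for a prime $p>3$.
\item $K$ is of type {\rm(d)}, and $\omega\subseteq\{2,11\}$.
\end{enumerate}
\end{CorC}

Types (a) and (b) appear in \cite{LW}, and type (c) in \cite{II}. The module in type (d) is known from the classification of $p$-exceptional linear groups \cite{GLPST}. It does not arise in \cite{II}, because $\Delta(K)$ is then a complete graph on four vertices with one edge removed.

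Several of our methods have their origin in these papers. Counting fixed vectors of Sylow subgroups is the method of \cite[Section~3]{II}, where the two main orbit theorems assume that the Sylow subgroups are normal in the vector stabilizers. Theorem~\ref{pairs} dispenses with that assumption, and Theorem~\ref{field} treats field automorphisms. The three cases at the end of the proof of Theorem~\ref{aboutK} are modelled on \cite[Theorem~4.3]{II}. Lemma~\ref{Nu} and Proposition~\ref{outside} adapt arguments from \cite[Sections~3 and~4]{ACDPS}, and the adjacencies at the primes in $\omega$ are obtained as in \cite[Section~5]{II}.

We use neither the classifications in \cite{LW,II} nor any machine computation. The classification of finite simple groups enters through the Ito--Michler theorem, the solvability of outer automorphism groups of simple groups, and Lemma~\ref{minimal}. All groups are finite from now on.

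\section{Preliminaries}

Clifford theory, Gallagher's theorem and the standard extension criteria (see \cite{Is}) are used throughout. In particular, let $M\trianglelefteq G$ and let $\lambda$ be a linear character of $M$. Then $\lambda$ extends to $I_G(\lambda)$ if $M$ has a complement in $G$. It also extends if its order is a power of a prime $\ell$ and the Sylow $\ell$-subgroups of $I_G(\lambda)/M$ are cyclic or generalized quaternion.

By the Ito--Michler theorem, $p\notin\V G$ if and only if $G$ has an abelian normal Sylow $p$-subgroup. Together with Gallagher's theorem and the Clifford correspondence, this gives the following.

\begin{lemma}\label{gallagher}
Let $M\trianglelefteq G$, and let $\theta\in\irr M$ extend to $I_G(\theta)$. If the prime $p$ divides the degree of no character in $\irr{G\mid\theta}$, then $I_G(\theta)/M$ contains a Sylow $p$-subgroup of $G/M$ as an abelian normal subgroup.
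\end{lemma}

We denote by $z$ the central involution of $H$. For the group under discussion, $P_p$ is a Sylow $p$-subgroup and $\nu_p$ is the number of Sylow $p$-subgroups; we write $T$ for $P_t$.

\begin{rem}\label{basic}
We shall rely on Dickson's list of the subgroups of $S$ (\cite[II.8.27]{Hu}). In $S$ and in $H$ we have
\[\nu_t=q+1,\qquad \nu_r=q(q+1)/2\ \ (r\in\pi_-),\qquad \nu_s=q(q-1)/2\ \ (s\in\pi_+).\]
A proper subgroup containing $T$ normalizes $T$. The normalizer in $S$ of a four-group is $A_4$ or $S_4$. The Sylow $2$-subgroups of $S$ are abelian only for $q\equiv\pm3\pmod 8$, and then they are four-groups with normalizer $A_4$.

The character degrees of $H$ are $1$, $q$, $q\pm1$, $(q\pm1)/2$, and $\Delta(H)=\Delta(S)$. The only irreducible character of degree $q$ is the Steinberg character ${\sf St}$ of $S$, which extends to ${\rm Aut}(S)$ (\cite{Sc}). A pair of distinct non-adjacent vertices of $\Delta(S)$ will be called a \emph{missing pair}. Such a pair either contains $t$, or consists of a prime in $\pi_-$ and a prime in $\pi_+$. For a missing pair of odd primes $u$, $v$ we therefore have $\nu_u+\nu_v\leq q^2$.
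\end{rem}

The next lemma is read off from the list of degrees in \cite[Theorem~A]{W}.

\begin{lemma}\label{white}
Let $S\leq A\leq{\rm Aut}(S)$ and $d=|A:S|$. Two distinct primes are adjacent in $\Delta(A)$ if and only if they both divide $d(q-1)$ or they both divide $d(q+1)$.
\end{lemma}

\begin{lemma}[{\cite[Proposition~2.6]{ACDPS}}]\label{minimal}
Let $M$ be a non-abelian minimal normal subgroup of $G$, and $D=\cent GM$.
\begin{enumerate}[\upshape(1)]
\item For every $p\in\pi(G/D)$ there is $\theta\in\irr M$ such that $p$ divides $\chi(1)$ for all $\chi\in\irr{G\mid\theta}$.
\item If $M$ is not simple, then $\Delta(G/D)$ is a complete graph.
\end{enumerate}
\end{lemma}

Part (2) goes back to \cite{LMV}. Note that $\V{G/D}=\pi(G/D)$ here.

\begin{lemma}\label{projective}
Let $L\trianglelefteq J$, with $J/L$ isomorphic to $\PSL{q_0}$ or $\SL{q_0}$ for an odd $q_0\geq5$, and let $\theta\in\irr L$ be $J$-invariant. Assume that $J/L\cong\SL{q_0}$, or that $\theta$ is linear of odd order. Then every $p\in\pi(J/L)$ divides the degree of some character in $\irr{J\mid\theta}$.
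\end{lemma}

\begin{proof}
In both cases the element of the Schur multiplier of $J/L$ attached to $\theta$ has odd order. If it is trivial, Lemma~\ref{gallagher} applies. Otherwise $q_0=9$ and it has order $3$. The conclusion then follows by character triples, since $3.A_6$ has characters of degrees $6$ and $15$ over each faithful character of its centre (\cite{Atlas}).
\end{proof}

\begin{lemma}\label{half}
Let $\Gamma=H$, or let $\Gamma=H\rtimes P$, where $P$ has prime power order coprime to $|H|$ and $[H,P]\neq1$. If $\Gamma$ acts on an abelian group $A$ with $\cent AH=1$, then $|\cent A{P_p}|\leq|A|^{1/2}$ for every odd $p\in\pi(\Gamma)$.
\end{lemma}

\begin{proof}
It suffices to find two conjugates of $P_p$ generating a subgroup that contains $H$, for their centralizers in $A$ then meet trivially. This is clear for $p=t$. By \cite[Lemma~3.1]{GS}, if $x\in{\rm Aut}(S)$ has odd prime order $p$ and $(q,p)\neq(9,3)$, then two $S$-conjugates of $x$ generate $\langle S,x\rangle$. So, for $p\neq t$, two conjugates of $P_p$ generate a subgroup with a composition factor $S$, and such a subgroup of $\Gamma$ contains $H$.
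\end{proof}

Finally, let a group $\Gamma$ act on an abelian group $A\neq1$ with no orbit of size divisible by $uv$, where $u\neq v$ are primes. Every element of $A$ is then fixed by a Sylow $u$-subgroup or by a Sylow $v$-subgroup, whence
\begin{equation}\label{cover}
|A|-1\leq\nu_u(|\cent A{P_u}|-1)+\nu_v(|\cent A{P_v}|-1).
\end{equation}
In particular,
\begin{equation}\label{index}
\min\{|A:\cent A{P_u}|,\,|A:\cent A{P_v}|\}<\nu_u+\nu_v.
\end{equation}

\section{Orbit theorems for two primes}

Let $V$ be a non-trivial irreducible $\F_\ell[H]$-module, where $\ell$ is a prime. We set $\F={\rm End}_H(V)$, $Q=|\F|$ and $n=\dim_\F V$, so that $V$ is absolutely irreducible over $\F$. The $\F$-dimension of $\cent V{P_p}$ is denoted by $f_p$, and $c_p=n-f_p$.

\begin{lemma}\label{cross}
Assume $\ell\neq t$. Let $r\in\pi_-$ and $s\in\pi_+-\{\ell\}$, and put $\delta_p=1-1/|P_p|$. Then one of the columns of the following table applies.
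\[\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
n&(q\pm1)/2&q-1&q\text{ or }q+1\\ \hline
c_t=&(q-1)/2&q-1&q-1\\
c_r\geq&\delta_r(q-1)/2&\delta_r(q-1)&\delta_r(q-1)\\
c_s\geq&\delta_s(q+1)/2&\delta_s(q+1)-2&\delta_s(q+1)
\end{array}\]
Suppose $n=(q\pm1)/2$. If $\ell$ is odd, then $\epsilon q$ is a square in $\F$, where $\epsilon=(-1)^{(q-1)/2}$. If $Q=2$, then $n=(q-1)/2$ and $q\equiv\pm1\pmod8$.
\end{lemma}

\begin{proof}
By \cite[Chapter~9]{Bo}, the Brauer character of $V$ is the restriction of an ordinary irreducible character of $H$, and the degree $(q+1)/2$ does not occur for $\ell=2$. The rows for $c_t$ and $c_s$ then come from the character table of $H$. We may take $P_r\leq\norm HT$. Then $P_r$ permutes the non-principal characters of $T$ semiregularly, so $[V,T]$ is a free $\F[P_r]$-module (also when $r=\ell$) and $c_r\geq\delta_rc_t$. For $n=(q\pm1)/2$, the trace of an element of order $t$ is the reduction of one of the numbers $(\pm1\pm\sqrt{\epsilon q})/2$, and it lies in $\F$. This gives the remaining assertions.
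\end{proof}

We write $V_{13}$ for either module in type (c), and $V_{11}$ for either module in type (d). In each case the two modules are interchanged by an outer automorphism of $H$. The dual of a natural module, of $V_{13}$ or of $V_{11}$ is again a module of the same kind.

\begin{lemma}\label{three}
\begin{enumerate}[\upshape(1)]
\item $H$ is transitive on the non-zero vectors of the natural module and of $V_{13}$, with stabilizers of order $q$ and $3$ respectively.
\item The orbits of $\PSL{11}$ on the non-zero vectors of $V_{11}$ have sizes $11$, $11$, $55$, $55$, $110$. The stabilizers are $A_5$ and dihedral groups of orders $12$ and $6$.
\item These three kinds of modules lie outside the principal $\ell$-block of $H$, and $V_{11}$ lies outside the principal $3$-block of $S$. In particular, their cohomology groups vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear for the natural module. On $V_{13}$ the element $z$ acts as $-1$ and $f_7=f_{13}=0$, so the stabilizers of non-zero vectors have order $1$ or $3$. As $V_{13}=[V_{13},T]$ is free over $P_3$, we have $f_3=2$. Hence $91\cdot8=728$ vectors have a stabilizer of order $3$, and $728=|H|/3$.

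In its doubly transitive action of degree $11$, the group $\PSL{11}$ preserves the ternary Golay code, a perfect code of dimension $6$ and minimum distance $5$. The quotient of $\F_3^{11}$ by this code is $V_{11}$. Its non-zero elements are uniquely represented by the vectors $\pm e_i$, $\pm(e_i+e_j)$ and $e_i-e_j$ with $i\neq j$, and (2) follows.

For (3), note that $\ell$ is odd and $z$ acts as $-1$ on the first two modules. The involutions of $\PSL{11}$ have Brauer character value $1$ on $V_{11}$. Their sum thus acts on $V_{11}$ as $55/5\equiv-1\pmod 3$, and on the trivial module as $55\equiv1\pmod3$. For $H$, use the sum of their preimages.
\end{proof}

\begin{rem}\label{defining}
Assume $\ell=t$. We recall the description of $V$ given by Steinberg's tensor product theorem (see \cite[Section~10.1]{Bo} and \cite[Section~5.4]{KL}). Over the algebraic closure of $\F$, it is the tensor product, for $i\in\mathbb Z/a\mathbb Z$, of the $i$-th Frobenius twists of the $m_i$-th symmetric powers of the standard module. The sequence $(m_i)$, with $0\leq m_i<t$, is uniquely determined, and $f_t=1$. If $k$ is the number of cyclic shifts fixing this sequence, then
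\[q=Q^k,\qquad n=e^k\ \text{ for some integer } e\geq2,\qquad |V|=q^{n/k}\geq q^2.\]
So $|V|<q^4$ means $e^k<4k$, which leaves the natural module and the following three.
\begin{itemize}
\item $W_3$, with $(k,e)=(1,3)$: the matrices of trace zero under conjugation. There are orbits of sizes $(q^2-1)/2$, $q(q-1)$ and $q(q+1)$.
\item $W_4$, with $(k,e)=(2,2)$: the hermitian $2\times2$ matrices over $\F_q$, where $q=Q^2$. The identity matrix has stabilizer ${\rm SU}_2(Q)\cong\SL Q$, of index $Q(q+1)$.
\item $W_8$, with $(k,e)=(3,2)$, where $q=Q^3$. Here $z$ acts as $-1$.
\end{itemize}
\end{rem}

We can now prove the first orbit theorem.

\begin{theorem}\label{pairs}
Let $V$ be a non-trivial irreducible $\F_\ell[H]$-module, and let $\{u,v\}$ be a missing pair; if $\ell\neq t$, assume that $u$ and $v$ are odd. If no orbit of $H$ on $V$ has size divisible by $uv$, then one of the following holds.
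\begin{enumerate}[\upshape(1)]
\item $V$ is the natural module and $t\in\{u,v\}$.
\item $V$ is $V_{13}$ or $V_{11}$, and $3\in\{u,v\}$.
\item $q=11$, $Q=3$, $n=6$ and $\{u,v\}=\{3,5\}$.
\item $q=7$, $|V|=2^3$ and $\{u,v\}=\{3,7\}$.
\item $V\cong W_4$ and $Q\geq5$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Assume first that $\ell=t$ and that $u$, $v$ are odd.} Lemma~\ref{half} and \eqref{index} give $|V|<q^4$. The orbit sizes recorded above exclude $W_3$, and also $W_4$ for $Q=3$. For the natural module they give (1). On $W_8$, an element of odd prime order $p\neq t$ has eigenvalues $\xi^{\pm1\pm Q\pm Q^2}$, with $\xi$ of order $p$. Two exponents differing in exactly one sign cannot both be divisible by $p$, so at most one pair of opposite exponents is. Thus $c_u,c_v\geq6$, and $Q^6=q^2$ contradicts \eqref{index}.

\smallskip
\emph{Next, let $\ell=t$ and $\{u,v\}=\{2,t\}$}, and suppose that $V$ is not natural. Then $(q+1)(Q-1)<|V|-1$, so some non-zero vector is fixed by a Sylow $2$-subgroup, and $z$ acts trivially. Fix a four-group $E\leq S$. Every vector is fixed by a conjugate of $T$ or by one of the at most $|S|/12$ conjugates of $E$.

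By Remark~\ref{defining}, the Brauer character value $\beta$ of an involution of $S$ is $0$ if $n$ is even, and $\pm1$ if $n$ is odd. The codimension of $\cent VE$ is $3(n-\beta)/4$. Hence both $\cent VE$ and $\cent VT$ have codimension at least $3n'/4$, where $n'=2\lfloor n/2\rfloor$. Counting as in \eqref{index} we get
\[Q^{3n'/4}<q+1+|S|/12<Q^{3k},\]
and so $n<4k$. But $z$ acts non-trivially on $W_8$, while $W_3$ and $W_4$ have orbits of size divisible by $2t$. This is a contradiction.

\smallskip
\emph{From now on, $\ell\neq t$.} Setting $c=\min\{c_u,c_v\}$, we have $c\geq n/2$ by Lemma~\ref{half}, and
\begin{equation}\label{Qc}
Q^c<\nu_u+\nu_v\leq q^2.
\end{equation}
For $q=7$ the pair is $\{3,7\}$ and $\nu_u+\nu_v=36$. For $q=9$ it is $\{3,5\}$ and $\nu_u+\nu_v=46$.

Suppose $n\geq q-1$. If $Q\geq3$, then $3^{(q-1)/2}<q^2$ forces $q=7$; but then $c\geq4$ by Lemma~\ref{cross}, against \eqref{Qc}. So $Q=2$, and Lemma~\ref{cross} gives $c\geq\lceil(2q-4)/3\rceil$, with $c\geq6$ for $q=9$. Only $q=7$ and $q=11$ satisfy \eqref{Qc}.

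For $q=7$, $V$ is the $8$-dimensional module of ${\rm SL}_3(2)$. It has $f_3=f_7=2$, and \eqref{cover} fails. For $q=11$ we need $c\leq 6$, so $n=10$ and $f_3=4$. The Brauer character of $V$ then takes the values $1$, $0$, $-1$ on elements of order $3$, $5$, $11$. Hence $V$ is the non-trivial direct summand of the permutation module on the cosets of a subgroup $A_5$, and this subgroup fixes a non-zero vector. The right-hand side of \eqref{cover} is at most $55\cdot15+66\cdot3=|V|-1$, and it counts that vector more than once, a contradiction.

Finally, suppose $n=(q\pm1)/2$. If $\ell\notin\pi_+$ then $c\geq\lceil(q-1)/3\rceil$. If $\ell\in\pi_+$ then $Q\geq3$ and $c\geq\lceil(q-1)/4\rceil$. In either case $2^{(q-1)/3}<q^2$, so $q\leq29$. For $q\in\{7,9,11,13,17,19,23,25,27,29\}$ we insert these bounds in \eqref{Qc}, and we use the restrictions on $\F$ in Lemma~\ref{cross}, together with the fact that $\F_2$ is a splitting field for ${\rm SL}_3(2)$. What remains is
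\[(q,Q)\in\{(7,2),\,(9,2),\,(17,2),\,(9,5),\,(11,3),\,(13,3),\,(23,2),\,(25,2)\}.\]
The first pair gives (4). For $(9,2)$ and $(17,2)$, Lemma~\ref{cross} yields $f_u=f_v=0$, which is impossible. We examine the other five.

\emph{The pair $(9,5)$.} By \eqref{Qc} we have $n=4$, so $f_3=0$ and $z$ acts as $-1$. The stabilizer of every non-zero vector has odd order divisible by $5$, hence it has order $5$. But $\nu_5=36$ does not divide $5^4-1$.

\emph{The pair $(11,3)$.} If $n=5$, Lemma~\ref{three} gives (2). If $n=6$, then $V$ has defect zero, so $f_3=2$; moreover $f_5\leq2$ and $f_{11}=1$. As $66\cdot8+12\cdot2<728$, inequality \eqref{cover} shows that $11\notin\{u,v\}$, and (3) holds.

\emph{The pair $(13,3)$.} If $n=6$, Lemma~\ref{three} gives (2). Let $n=7$, so that $f_3\leq3$ and $f_7,f_{13}\leq 1$. Here $V$ is an $S$-module on which involutions have Brauer character value $-1$. The fixed space of a four-group is therefore a line. This line is centralized by the normalizer $A_4$ of the four-group, which is a maximal subgroup of index $91$. Thus $182$ non-zero vectors are fixed by four Sylow $3$-subgroups each. At most $91\cdot26-3\cdot182+78\cdot2<3^7-1$ non-zero vectors are then fixed by a Sylow $u$- or $v$-subgroup, a contradiction.

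\emph{The pair $(23,2)$.} Up to an automorphism of $S$, the module $V$ is the extended binary Golay code modulo the all-one word, with $S$ permuting the coordinates as the points of the projective line. Elements of order $3$, $11$, $23$ have cycle types $3^8$, $1^211^2$, $1^123^1$, so none of them fixes the image of a word of weight $8$. The orbit of this vector has size divisible by $uv$.

\emph{The pair $(25,2)$.} Here $f_5=f_{13}=0$ and $f_3\leq4$, so every vector must be fixed by an element of order $3$. As $T$ is not cyclic, some $T_0\leq T$ of order $5$ has $\cent V{T_0}\neq0$. The group $T/T_0$ acts non-trivially on this space, so $T_0$ fixes at least $15$ non-zero vectors. The stabilizer in $S$ of such a vector has order divisible by $15$ but not by $25$, and hence it is $A_5$ or $S_5$. It has six subgroups of order $5$ and ten of order $3$. Since $T_0$ has $78$ conjugates, at least $78\cdot15/6=195$ vectors have a stabilizer of this kind. So at most $325\cdot15-9\cdot195<2^{12}-1$ non-zero vectors are fixed by an element of order $3$, a contradiction.
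\end{proof}

For the pair $\{2,t\}$ in cross characteristic, the following will be enough.

\begin{lemma}\label{two}
Let $V$ be a non-trivial irreducible $\F_\ell[H]$-module with $\ell\neq t$. Then some vector is fixed by no Sylow $t$-subgroup. If $z$ acts trivially, such a vector can be chosen so that it is fixed by a cyclic subgroup of $S$ of order $(q-1)/2$.
\end{lemma}

\begin{proof}
The first claim follows by counting, as $|V:\cent VT|\geq2^{(q-1)/2}\geq\nu_t$. For the second, let $D\leq S$ be the image of the diagonal subgroup of $H$. It normalizes exactly two Sylow $t$-subgroups $T_1$, $T_2$. As in Lemma~\ref{cross}, each $[V,T_i]$ is a non-zero free $\F[D]$-module, so $\cent VD\cap\cent V{T_i}$ is a proper subspace of $\cent VD$. Choose a vector of $\cent VD$ outside these two subspaces. A Sylow $t$-subgroup fixing it would be normal in its stabilizer, hence normalized by $D$, which is not the case.
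\end{proof}

Our second orbit theorem involves a prime that does not divide $|H|$.

\begin{theorem}\label{field}
Let $\Gamma=H\rtimes P$, where $P$ is a $v$-group for a prime $v\notin\pi(H)$, and $[H,P]\neq1$. Let $V$ be an irreducible $\F_\ell[\Gamma]$-module on which $H$ acts non-trivially. If no orbit of $\Gamma$ on $V$ has size divisible by $tv$, then $V$ is the natural module for $H$, and $|\cent VP|\leq|V|^{1/5}$.
\end{theorem}

\begin{proof}
Up to conjugation in ${\rm Aut}(H)$, the group $P$ induces field automorphisms on $H$. So $v\geq5$ divides $a$, $q\geq3^5$, and $\nu_v\leq|H:\SL t|<q^3/24$. By Lemma~\ref{half} and \eqref{index} we get $|V|<q^6$. Since $2^{(q-1)/2}>q^6$, it follows that $\ell=t$. Thus $V_H$ is a sum of at most two irreducible modules. It is homogeneous, because the number of its homogeneous components is a power of $v$. Let $W$ be an irreducible constituent, with parameters $\F$, $Q$, $k$, $e$ as in Remark~\ref{defining}. From $e^k<6k$ we get $k\leq4$.

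Identify $\F$ with the centre of ${\rm End}_H(V)$, so that $P$ acts $\F$-semilinearly, and take $x\in P-\cent PH$. If $x$ were $\F$-linear, the $\F[H]$-module $W$ would be isomorphic to its twist by $x$, and $v$ would divide $k$. Hence $x$ induces on $\F$ an automorphism $\sigma$ of order at least $5$. Vectors of $\cent Vx$ which are independent over the fixed field of $\sigma$ are independent over $\F$, and therefore $|\cent VP|\leq|V|^{1/5}$. Now
\begin{equation}\label{fifth}
(q+1)m^{1/2}+\frac{q^3}{24}\,m^{1/5}<m\qquad\text{for all } m\geq q^4.
\end{equation}
So \eqref{cover} gives $|V|<q^4$, and $V=W$.

Suppose that $V$ is $W_3$, $W_4$ or $W_8$. After extending scalars there is a non-zero $H$-invariant form $\kappa$, of degree $2$ or $4$, which vanishes on $\cent VT$. In the first two cases we take the determinant. In the third we take Cayley's hyperdeterminant of $2\times2\times2$ tensors, which is invariant under ${\rm SL}_2\times{\rm SL}_2\times{\rm SL}_2$ and vanishes on decomposable tensors. As $Q>4$, there is $y\in V$ with $\kappa(y)\neq0$.

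For $\gamma\in\F^\times$, no Sylow $t$-subgroup fixes $\gamma y$. So an $H$-conjugate of $P$ does, and the $H$-orbit of $\gamma y$ is $x$-invariant. Using this for both $\gamma y$ and $y$, we obtain
\[\kappa(\gamma y)=\kappa((\gamma y)^x)=\kappa(\gamma^\sigma y^x)=\kappa(\gamma^\sigma y).\]
Hence $(\gamma^\sigma/\gamma)^4=1$ for all $\gamma$. But the elements $\gamma^\sigma/\gamma$ form a cyclic group of order $(Q-1)/(|\cent\F\sigma|-1)>4$, a contradiction.
\end{proof}

\section{The structure of the subgroup $K$}

In this section we pass from modules to groups. Theorem~\ref{aboutK} deals with a perfect group whose only non-abelian composition factor is $S$, and Proposition~\ref{outside} will allow us to reduce to that situation.

\begin{theorem}\label{aboutK}
Let $K$ be a perfect normal subgroup of a group $Y$, let $N$ be the solvable radical of $K$, and assume $K/N\cong S$. Let $u\neq v$ be primes such that $uv$ divides no character degree of $Y$, and suppose that one of the following holds.
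\begin{enumerate}[\upshape(I)]
\item $Y=K$ and $u,v\in\pi(S)$.
\item $u=t$, $v\notin\pi(S)$, $Y/K$ is a $v$-group, and $v$ divides $|Y:\cent Y{K/N}|$.
\end{enumerate}
Then $K$ is of one of the types {\rm(a)--(d)}.
\end{theorem}

\begin{proof}
In case (I), $\{u,v\}$ is a missing pair. Set $L=[N,K]$. As $K$ is perfect, we have $[L,K]=L$, and $K/L$ is a perfect central extension of $S$. If $q=9$ we are in case (I), and $3.A_6$ is not a quotient of $K$ because it has degrees $6$, $10$ and $15$. Hence $K/L$ is $S$ or $H$, and we may assume $L\neq1$.

Let $\Gamma=H$ in case (I). In case (II) let $\Gamma=H\rtimes P$, where $P$ is a Sylow $v$-subgroup of $Y/L$, its action on $S$ being lifted to $H$. Then $\Gamma$ maps onto $Y/L$, and so it acts on $A=\irr{L/L'}\neq1$. We have $\cent AH=1$, and no orbit of $\Gamma$ on $A$, or on a $\Gamma$-invariant section of $A$, has size divisible by $uv$.

\smallskip
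\emph{Step 1. Every irreducible submodule $V$ of $A$ is natural with $t\in\{u,v\}$, or is $V_{13}$ with $3\in\{u,v\}$, or is $V_{11}$ with $\{u,v\}=\{3,5\}$.}

In case (II) this is Theorem~\ref{field}, so we assume (I). Let $\ell$ be the characteristic of $V$.

Suppose that $\{u,v\}=\{2,t\}$ and $\ell\neq t$. If $\lambda\in V$ is fixed by no Sylow $t$-subgroup, then all the characters in $\irr{K\mid\lambda}$ have odd degree. So $I_K(\lambda)/L$ contains a Sylow $2$-subgroup $D/L$ of $K/L$, and $\lambda$ extends to $D$. For odd $\ell$ the Sylow $\ell$-subgroups of $K/L$ are cyclic, so in any case $\lambda$ extends to $I_K(\lambda)$. By Lemma~\ref{gallagher}, $D/L$ is abelian and normal in $I_K(\lambda)/L$. Thus $K/L\cong S$, $q\geq11$, and $I_K(\lambda)/L$ embeds in $A_4$. Since $(q-1)/2\geq5$, this contradicts Lemma~\ref{two}.

Therefore Theorem~\ref{pairs} applies, and four possibilities must be excluded.

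If $V\cong W_4$ with $Q\geq5$, take $\lambda$ with stabilizer $\SL Q$ in $H$. One of $u$, $v$ divides the index $Q(q+1)$, and the other divides this index or $|\SL Q|$. Lemma~\ref{projective} yields a degree divisible by $uv$.

If $V$ is $V_{11}$ and $\{u,v\}=\{3,11\}$, take $\lambda$ in an orbit of size $11$. Lemma~\ref{projective} yields a degree divisible by $33$.

In case (3) of Theorem~\ref{pairs}, $\cent VT$ has order $3$. The stabilizer of a non-trivial $\lambda\in\cent VT$ has index divisible by $12$, has order prime to $3$, and contains a Frobenius group of order $55$. So $\lambda$ extends to its inertia subgroup, and Lemma~\ref{gallagher} yields a degree divisible by $15$.

In case (4), let $1\neq\lambda\in V$ and $I=I_K(\lambda)$. As $|K:I|=7$, it suffices to find a character in $\irr{I\mid\lambda}$ of degree divisible by $3$. The group $I/L$ maps onto $S_4$. If $K/L\cong H$, then $\lambda$ extends to $I$ and we are done. So let $I/L\cong S_4$. Factoring out the intersection of the kernels of the characters in $V$, we may assume $|L|=8$. The non-trivial elements of the normal four-group $O/L$ of $I/L$ act on $L$ as transvections with axis $\ker\lambda$. Hence $x^2\in\cent Lx=\ker\lambda$ for all $x\in O-L$, and $O/\ker\lambda$ is elementary abelian. Thus $\lambda$ has four extensions to $O$. The normal subgroup of order $3$ of $I/O$ fixes no non-principal character of $O/L$, so it permutes three of these extensions transitively. This gives the required character.

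\smallskip
\emph{Step 2. $A$ is irreducible.}

Otherwise, take submodules $V<B\leq A$ with $V$ and $B/V$ irreducible. If $V$ has a $\Gamma$-invariant complement in $B$, then Step~1 applies to $B/V$ as well. If not, $B$ is an indecomposable $\ell$-group. Then $H$ acts non-trivially on $B/V$ by Lemma~\ref{three}(3), and $z$ inverts $B$ whenever it inverts $V$. In both situations $|V|$ and $|B/V|$ are at least $q^2$, by Remark~\ref{defining} or because $3^{(q-1)/2}>q^2$ for $q\in\{11,13\}$. So $|B|\geq q^4$.

In case (I) with $u$, $v$ odd, this contradicts Lemma~\ref{half} and \eqref{index}. If $\{u,v\}=\{2,t\}$, then $z$ inverts $B$, and \eqref{cover} gives the false inequality $|B|-1\leq(q+1)(|B|^{1/2}-1)$. In case (II), Theorem~\ref{field} applied to $V$ and to $B/V$ gives $|\cent BP|\leq|B|^{1/5}$, and \eqref{cover} contradicts \eqref{fifth}.

\smallskip
Thus $L/L'$ is one of the modules in Step~1. Its characteristic $\ell$ is one of the primes $u$, $v$, and we call the other one $w$.

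\smallskip
\emph{Step 3. $L'=1$.}

Suppose not. Passing to a quotient, we may assume that $U=L'$ is a minimal normal subgroup of $Y$. Then $U$ is abelian and of $\ell$-power index in $L$, so every non-linear irreducible character of $L$ has degree divisible by $\ell$. Consequently
\begin{equation}\label{wprime}
w\nmid\chi(1)\quad\text{for all }\chi\in\irr{Y\mid\mu}\text{ and all }1\neq\mu\in\irr U.
\end{equation}

{\bf(i)} \emph{$U\not\leq\zent L$.} Then $U$ is an $\ell'$-group and $\cent U{L_0}=1$, where $L_0\cong L/U$ is a Sylow $\ell$-subgroup of $L$. By the Frattini argument, $Y_0=\norm Y{L_0}$ is a complement for $U$ in $Y$. Choose $\mu\neq1$ in an irreducible $L_0$-submodule of $\irr U$. Its stabilizer $L_1$ in the elementary abelian group $L_0$ has index $\ell$. By \eqref{wprime} and Lemma~\ref{gallagher}, a Sylow $w$-subgroup of $Y_0$ is normal in $I_{Y_0}(\mu)$. As $L_1$ is also normal there, the two subgroups commute.

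So a Sylow $w$-subgroup of $\Gamma$ centralizes a subgroup of index $\ell$ in $L/U$. This is impossible if $L/U$ is natural and $w\in\pi(S)$, since non-trivial $t'$-elements of $H$ then act fixed-point freely. In the other cases $w$ is odd and $|L/U|>\ell^2$, and Lemma~\ref{half} is contradicted.

{\bf(ii)} \emph{$U\leq\zent L$ and $[U,K]\neq1$.} Now $U$ is an $\ell$-group. Moreover $\irr U$ is an irreducible $\Gamma$-module, non-trivial for $H$, whose orbits all have size prime to $w$. If $L/U$ is $V_{11}$, then $\ell=3$ and $w=5$, and this contradicts Theorem~\ref{pairs} for the pair $\{5,11\}$. In the other cases $z$ inverts $L/U$, so it centralizes $U=L'$. Theorems~\ref{pairs} and~\ref{field} then leave only case (I), with $\irr U\cong W_4$ and $Q\geq5$.

Take $\mu\in\irr U$ with $I_K(\mu)/L\cong\SL Q$. The group $\irr{L/U}$, of odd order, acts transitively on $\irr{L\mid\mu}$ by multiplication, so $z$ fixes some $\theta$ in this set. If $z$ also fixes $\theta\lambda$, with $\lambda\in\irr{L/U}$, then $\theta\lambda=\theta\lambda^{-1}$, and hence $\theta\lambda=\theta$. Being unique, $\theta$ is invariant in $I_K(\mu)$. Since $w$ does not divide $|K:I_K(\mu)|$, it divides $|\SL Q|$, and Lemma~\ref{projective} contradicts \eqref{wprime}.

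{\bf(iii)} \emph{$U\leq\zent K$.} For $1\neq\mu\in\irr U$, the map $(x,y)\mapsto\mu([x,y])$ induces a non-zero $K$-invariant alternating form on the irreducible $K$-module $L/U$. This form is non-degenerate. So $L/U$ is not $V_{11}$, we have $K/L\cong H$, and $\irr{L\mid\mu}$ consists of a single character $\theta$, which is $K$-invariant. In case (I), Lemma~\ref{projective} contradicts \eqref{wprime}.

In case (II), \eqref{wprime} shows that $\mu$ and $\theta$ are $Y$-invariant. As $H$ is perfect with trivial Schur multiplier, $\theta$ has a unique extension $\hat\theta$ to $K$, which is also $Y$-invariant. The group $P$ acts coprimely and non-trivially on $K/L$, so it moves some $\alpha\in\irr{K/L}$. By Gallagher's theorem $\hat\theta\alpha$ is not $Y$-invariant, again contradicting \eqref{wprime}.

\smallskip
We conclude that $L$ is the natural module, $V_{13}$ or $V_{11}$. By Lemma~\ref{three}(3), $K$ splits over $L$.
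\end{proof}

The hypothesis of the next lemma is a special case of the condition $\mathcal N_u$ studied in \cite{Ca} and \cite{ACDPS}. The use of primitive prime divisors in its proof goes back to \cite{He}.

\begin{lemma}\label{Nu}
Let $J$ be a group with a composition factor $S$, let $u\in\pi(S)$, and let $V$ be a faithful $\F_\ell[J]$-module. Assume that the stabilizer of every non-zero vector contains a Sylow $u$-subgroup of $J$ as an abelian normal subgroup. Then $\ell\in\pi(S)$, and the Fitting subgroup $\fit J$ is a $\pi(S)$-group.
\end{lemma}

\begin{proof}
Let $E$ be minimal among the subnormal subgroups of $J$ with a composition factor $S$. Then $E$ is perfect, and it inherits the hypothesis. Write $|V|=\ell^n$. Each non-zero vector is fixed by exactly one Sylow $u$-subgroup of $E$, so
\[\nu_u(E)=(\ell^n-1)/(\ell^c-1)\]
for a proper divisor $c$ of $n$. We first show that $E\cong S$ or $E\cong H$.

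If $n=2$, then $E=\SL\ell$ by Dickson's list, and we are done. The number $\nu_u(S)$ divides $\nu_u(E)$, and by Remark~\ref{basic} it is $q+1$, $q(q\pm1)/2$, or $|S|/12$ with $q\geq11$. It never divides $63$ (for $q=7$ only the values $8$ and $28$ occur), so $\ell^n\neq2^6$. We may thus assume that $n>2$ and, by Zsigmondy's theorem, that $\ell^n-1$ has a primitive prime divisor.

Let $p$ be any such prime. Then $p\geq n+1$, and $p$ divides $\nu_u(E)$. Every non-trivial $p$-element of $E$ is irreducible on $V$, and so it has a cyclic centralizer in ${\rm GL}(V)$. Fix $x\in E$ of order $p$.

Let $B$ be a non-cyclic subnormal subgroup of $E$ normalized by $x$. We claim that \emph{$B$ is irreducible on $V$}; in particular $\cent EB$ is cyclic. Since $p>n$, the element $x$ stabilizes each homogeneous component of $V_B$, so there is only one. Hence $B$ spans a matrix algebra ${\rm M}_e(\F)$ over some field $\F$, and $x$ centralizes $\F$, again because $p>n$. If $V_B$ is reducible, then $|\F|^e<\ell^n$, so $p\nmid|{\rm GL}_e(\F)|$ and $x$ centralizes $B$. This makes $B$ cyclic, and the claim follows. In particular, every abelian normal subgroup of $E$ is cyclic, and hence central.

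Suppose that $E$ has no components. Then $\fit E$ contains its centralizer, so it has a non-abelian Sylow $b$-subgroup $O$ for some prime $b\neq\ell$. Every characteristic abelian subgroup of $O$ is cyclic and central. It follows that $O$ has class $2$ and that $O/\zent O$ is a symplectic space over $\F_b$, say of dimension $2m$. We have $n=b^m\dim_{\F_\ell}{\rm End}_O(V)$, and $E/O\cent EO$ embeds in ${\rm Sp}_{2m}(b)$. Now $p>b$ and no non-trivial $p$-element centralizes $O$, so a Sylow $p$-subgroup of $E$ embeds in ${\rm Sp}_{2m}(b)$. Therefore
\[p\leq b^m+1\leq n+1\leq p.\]
Hence $b=2$, $n=2^m$, $p=n+1$, ${\rm End}_O(V)=\F_\ell$, and $p^2\nmid|E|$.

This holds for every choice of $p$. The number $(\ell^{n/2}+1)/2$ divides $\nu_u(E)$, and all its prime divisors are primitive. So it equals $n+1$, which forces $\ell=3$ and $n=4$. Then $O$ is extraspecial of order $2^5$, and $|E/O\cent EO|\leq|{\rm Out}(O)|\leq120<|S|$, a contradiction.

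So $E$ has components. Their product is irreducible on $V$ by the claim, hence there are at most $\log_2n<p$ of them, and $x$ normalizes each one. By the claim again there is just one component, and its centralizer is cyclic. Since $E$ is perfect and outer automorphism groups of simple groups are solvable, $E$ is quasisimple. If $q=9$ and $3$ divides $|\zent E|$, then the Sylow $2$- and $3$-subgroups of $E$ are non-abelian. So $u=5$ and $\nu_u(E)=36$, which has no prime divisor $p\geq n+1\geq4$. Thus $E\cong S$ or $E\cong H$.

Now form $K=V^*\rtimes E$, where $V^*$ is the dual of $V$. This group is perfect, because $\cent VE=0$. By hypothesis, the irreducible characters of $K$ that are non-trivial on $V^*$ have degree prime to $u$. So, if $\{u,v\}$ is a missing pair containing $u$, then $uv$ divides no degree of $K$. By Theorem~\ref{aboutK}, $V$ is the natural module, $V_{13}$ or $V_{11}$. Hence $\ell\in\{t,3\}$, and ${\rm End}_E(V)^\times$ has order $q-1$ or $2$. Finally, $\fit J$ centralizes the component $E$, so it embeds in that group.
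\end{proof}

\begin{proposition}\label{outside}
Let $C\trianglelefteq G$, and assume that $S$ is a composition factor of $G/C$. If $v\in\V G$ does not divide $|G/C|$, then $v$ is adjacent in $\Delta(G)$ to every prime in $\pi(S)$.
\end{proposition}

\begin{proof}
Let $G$ be a counterexample of least order, with $u\in\pi(S)$ not adjacent to $v$. Let $M\leq C$ be a minimal normal subgroup of $G$, and let $P$ be a Sylow $v$-subgroup of $G$. By minimality $v\notin\V{G/M}$, so $PM/M$ is abelian and normal in $G/M$. Unless $M$ is a $v$-group, we have $[M,P]\neq1$; otherwise $P$ would be abelian and normal in $G$.

Suppose that $M$ is non-abelian, and set $D=\cent GM$. Then $v\in\pi(G/D)$. If $S$ is a composition factor of $D$, choose $\beta\in\irr D$ with $u\mid\beta(1)$, and choose $\theta\in\irr M$ as in Lemma~\ref{minimal}(1) for the prime $v$. The characters of $G$ over $\theta\times\beta$ have degree divisible by $uv$. Otherwise $S$ is a composition factor of $G/MD$, so $M$ is not simple, and $u$ is adjacent to $v$ by Lemma~\ref{minimal}(2). Hence $M$ is an elementary abelian $\ell$-group for some prime $\ell$.

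If $\ell\neq v$, then $\cent MP=\zent{PM}\cap M=1$, and $G_0=\norm GP$ is a complement for $M$. Each $1\neq\lambda\in\irr M$ extends to its inertia subgroup, and $v$ divides the degree of every character of $G$ over $\lambda$.

If $\ell=v$, then $P\trianglelefteq G$ and $P'=M\leq\zent P$. Let $G_0$ be a complement for $P$, and let $1\neq\lambda\in\irr M$. By coprime action (\cite[Theorem~13.28]{Is}), $I_{G_0}(\lambda)$ fixes some $\theta\in\irr{P\mid\lambda}$. Then $I_{G_0}(\theta)=I_{G_0}(\lambda)$, the degree $\theta(1)$ is divisible by $v$, and $\theta$ extends to its inertia subgroup.

In both cases Lemma~\ref{gallagher} shows that $I_{G_0}(\lambda)$ contains a Sylow $u$-subgroup of $G_0$ as an abelian normal subgroup, for every $\lambda\neq1$. In particular $\cent{G_0}M$ has a normal Sylow $u$-subgroup, so $S$ is a composition factor of $J=G_0/\cent{G_0}M$. Lemma~\ref{Nu} applies to the action of $J$ on $\irr M$. But either $v=\ell$ or $v$ divides $|\fit J|$, and $v\notin\pi(S)$. This is a contradiction.
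\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~A(1)]
Let $u\in\pi(S)$ and $v\in\V G$ be distinct and non-adjacent. Let $C$ be the centralizer of a chief factor of $G$ which is a direct power of $S$, and let $M/C$ be the socle of $G/C$. By Proposition~\ref{outside}, $v$ divides $|G/C|$. So $M/C\cong S$ by Lemma~\ref{minimal}(2).

Choose $K\trianglelefteq G$ minimal subject to $KC=M$, and set $N=K\cap C$. Then $K$ is perfect, $K/N\cong S$ and $C=\cent G{K/N}$. Moreover, every normal subgroup of $G$ properly contained in $K$ lies in $N$.

We claim that $N$ is solvable. If not, let $N_1/N_2$ be a non-abelian chief factor of $G$ with $N_1\leq N$, and let $D$ be its centralizer. Then $K\cap D<K$, so $[K,D]\leq K\cap D\leq N$ and $D\leq C$. Thus $u,v\in\pi(G/D)$. The group $KD/N_1D\cong K/N_1(K\cap D)$ maps onto $S$, so $G/N_1D$ is non-solvable and $N_1/N_2$ is not simple. This contradicts Lemma~\ref{minimal}(2).

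If $v\in\pi(S)$, we conclude by case (I) of Theorem~\ref{aboutK}. Otherwise $v$ divides $|G/M|$, and $u=t$ by Lemma~\ref{white}. Since ${\sf St}\in\irr{K/N}$ extends to $G$, Gallagher's theorem gives $v\notin\V{G/K}$. So $Y=KP$ is normal in $G$, where $P$ is a Sylow $v$-subgroup of $G$, and case (II) of Theorem~\ref{aboutK} applies.
\end{proof}

\begin{proof}[Proof of Theorem~A(2)]
We begin with $\Delta(K)$, setting $L=1$ in type (a). By Lemma~\ref{three}, the irreducible characters of $K$ that are non-trivial on $L$ have degree $q^2-1$ in type (b), and $728=2^3\cdot7\cdot13$ in type (c). In type (d) their degrees are $55$, $110$, $220$, and $11$ times the degrees of $A_5$ or of $\SL5$. Hence the non-adjacent pairs of $\Delta(K)$ are as follows:
\begin{itemize}
\item all the missing pairs, in type (a);
\item the pairs containing $t$, in type (b);
\item $\{3,7\}$ and $\{3,13\}$, in type (c);
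\item $\{3,5\}$, in type (d).
\end{itemize}
In types (a) and (b), ${\sf St}$ is the only irreducible character of $K$ of degree divisible by $t$. In types (c) and (d), we have $d\leq2$.

\smallskip
Next, \emph{every $p\in\omega$ is adjacent to every prime $r\neq p$ in $\pi(G/C)$.} If $p\mid d$, this follows from Lemma~\ref{white} for $r\neq t$, and from Gallagher's theorem applied to ${\sf St}$ for $r=t$. If $p\nmid d$, then $p$ divides the degree of an irreducible character $\beta$ of $C/N\cong KC/K$. Choose $\theta\in\irr{K/N}$ as in Lemma~\ref{minimal}(1) for the prime $r$. The characters of $G/N$ over $\theta\times\beta$ have degree divisible by $pr$.

\smallskip
Now let $p\notin\omega\cup\pi(d)$ be an odd prime, with $p\nmid q-1$ if $K$ is of type (b). We claim that
\begin{equation}\label{ppart}
p\nmid\chi(1)/\alpha(1)\quad\text{for all }\alpha\in\irr K\text{ and }\chi\in\irr{G\mid\alpha}.
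\end{equation}
Let $P$ be a Sylow $p$-subgroup of $G$. Then $KP\trianglelefteq G$, the quotient $KP/K$ is abelian, and $KP=K(P\cap C)$. The group $P\cap C$ centralizes the quasisimple group $K/L$, so it acts on $L$ by $K$-module automorphisms. These form a group of order $q-1$ in type (b), and of order at most $2$ otherwise. Hence $P\cap C$ centralizes $L$ too.

Since ${\rm H}^1(K/L,L)=0$ by Lemma~\ref{three}(3), the elements of $P\cap C$ induce inner automorphisms of $K$. Thus $KP=K\cent{KP}K$. As $|\zent K|\leq2$, we get $KP=K\times P_0$ for an abelian $p$-group $P_0$, and \eqref{ppart} follows.

In particular, a prime outside $\{t\}\cup\rho\cup\omega$ divides no character degree of $G$. This proves the formula for $\V G$.

\smallskip
Let $u\in\pi(G/C)$ and $v\in\V G$ be distinct and non-adjacent. By the above, $v\notin\omega$. So $v\in\pi(G/C)$, and then $u\notin\omega$ as well. Lemma~\ref{white} and the description of $\Delta(K)$ now show that one of (i)--(iv) holds.

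Conversely, let $u,v\notin\omega$. In (ii), (iii) and (iv), we may apply \eqref{ppart} to both primes. They are non-adjacent in $\Delta(K)$, hence also in $\Delta(G)$. In (i), apply \eqref{ppart} with $p=t$. A character $\chi\in\irr G$ of degree divisible by $t$ then lies over ${\sf St}$, so $\chi(1)=q\,\psi(1)$ for some $\psi\in\irr{G/K}$, and $v\nmid\chi(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Fix $u\in\pi(S)-X$. If $X$ is separating, then $u$ is not a complete vertex. So, in proving either implication, we may assume that $G$ has a normal subgroup of one of the four types. Let $K$ be any such subgroup; we use Theorem~A(2).

If there is a prime $p\in\omega-X$, then $p$ is equal or adjacent to each vertex in $\{t\}\cup\rho$, and $u$ is equal or adjacent to each vertex in $\omega$. So $\Delta(G)-X$ is connected. Assume therefore that $\omega\subseteq X$. The vertex set of $\Delta(G)-X$ is then $(\{t\}\cup\rho)-X$, and all its edges are known.

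Let $K$ be of type (a) or (b). If $t\notin X$, then $t$ is a complete vertex when $t\mid d$, and an isolated vertex of $\Delta(G)-X$ otherwise. This gives (i). If $t\in X$, then $\Delta(G)-X$ is complete in type (b). In type (a) it is the union of the two cliques $\pi(d(q-1))-X$ and $\pi(d(q+1))-X$, and so it is disconnected exactly when these are disjoint and non-empty. This gives (ii).

In types (c) and (d), $\Delta(G)-X$ coincides with $\Delta(K)-X$, and we obtain (iii) and (iv).
\end{proof}

\begin{proof}[Proof of Corollary~C]
Theorem~B applies to all sets $X$ with $|X|\leq2$. If such a set is separating, then $|\omega|\leq2$. Since the degree graph of a non-solvable group has at least three vertices, $G/K$ is solvable and $K$ is the solvable residual of $G$. Now we go through the four conditions of Theorem~B for $|X|\leq 2$.

Condition (i) holds for some $X$ exactly when it holds for $X=\omega$, which is then the smallest separating set. If $|\omega|=2$, then $\rho\not\subseteq\omega$ is equivalent to $\rho\neq\omega$, because $|\rho|\geq2$.

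Condition (ii) means that $X=\{2,t\}$ contains $\omega\cup\pi(d)$ and that $\pi_-$, $\pi_+$ are non-empty. A smaller separating set must then satisfy (i), and one exists exactly when $t\notin\omega\cup\pi(d)$.

In (iii) and (iv) the smallest possible sets are $\omega\cup\{2\}$ and $\omega\cup\{2,11\}$ respectively, and the statement follows.
\end{proof}

We end by comparing Theorem~B with the earlier classifications.

\begin{rem}\label{final}
If $|\omega|\leq2$, then $C/N\cong KC/K$ is solvable, so $C$ is the solvable radical $R$ of $G$ and $d=|G:KR|$. For $X=\emptyset$, Theorem~B says that $\Delta(G)$ is disconnected if and only if $K$ is of type (a) or (b), $G/K$ is abelian and $t\nmid d$. This is the result of \cite{LW} for our class of groups.

Taking also $X=\{p\}$, we see that $\Delta(G)$ is connected with cut-vertex $p$ in exactly two situations. Either $K$ is of type (a) or (b), $\omega=\{p\}$, $p\neq t$ and $t\nmid d$; or $K$ is of type (c), $p=2$ and $\omega\subseteq\{2\}$. This is the Main Theorem of \cite{II}. The two further conditions stated there, that $G/R$ is almost simple and that $\V G=\pi(G/R)\cup\{p\}$, follow from these.

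Finally, nothing similar holds when $\pi(S)\subseteq X$. Let $E$ be \emph{any} $\pi(S)$-group with a composition factor $S$. Choose primes $r,s\notin\pi(S)$ with $s\mid r-1$. Let $B$ be the extension of the extraspecial group of order $r^3$ and exponent $r$ by an automorphism of order $s$ centralizing its centre. The degrees of $B$ are $1$, $r$ and $s$, so $\pi(S)$ is a separating set for $\Delta(E\times B)$, whatever the structure of $E$.
\end{rem}

\end{document}
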